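\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\title[Preimages and inverse SRB measures]{Equidistribution of preimages and inverse SRB measures for surface endomorphisms}
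\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $C^1$ endomorphism of the two-torus which is inverse expanding on average has finitely many ergodic measures of maximal folding entropy, and that all of them are inverse SRB measures if the derivative is H\"older. Up to a period, the preimages of every point equidistribute exponentially fast. The measure is unique and exponentially mixing on a $C^1$ open set which contains all such maps with constant Jacobian, while in general the number of measures can be arbitrarily large. This strengthens a theorem of V.~Janeiro and R.~Saghin. The proof rests on a Lasota--Yorke inequality in a fractional Sobolev space of continuous functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Introduction}

SRB measures describe the future of points which are typical for the volume. For a non-invertible map the past of a point is a tree, and one would like to know which measures describe its branches.

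Let $\End^r(\TT^2)$ be the set of $C^r$ local diffeomorphisms $f$ of $\TT^2$ for which each point has $d\ge2$ preimages. We write $C^{1+}$ for $C^{1+\alpha}$ with some $\alpha>0$. A backward orbit of $x$ is a sequence $(x_n)_{n\ge0}$ with $x_0=x$ and $f(x_{n+1})=x_n$. Choosing each preimage with probability $1/d$ defines a probability $p_x$ on these sequences, with expectation $\EE_x$. We put
\[
A_n=(Df^n_{x_n})^{-1}.
\]
The \emph{backward basin} $B^-(\mu)$ of a measure $\mu$ is the set of backward orbits for which $\frac1n\sum_{j<n}\delta_{x_j}$ converges to $\mu$.

\begin{defn}
An invariant probability $\mu$ is \emph{equidistributed} if its conditional measures on the fibers $f^{-1}(x)$ are uniform; equivalently, if its folding entropy has the maximal value $\log d$. It is an \emph{inverse SRB measure} if its Lyapunov exponents satisfy $\chi^-<0<\chi^+$ almost everywhere and its conditional measures on stable manifolds are absolutely continuous.
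\end{defn}

\begin{defn}
The map $f\in\End^1(\TT^2)$ is \emph{inverse expanding on average} if for some $N\geq1$
\begin{equation}\label{eq:EA}
\inf_{x\in\TT^2,\ \|v\|=1}\EE_x\log\|A_Nv\|>0 .
\end{equation}
We denote by $\mathcal E$ the $C^1$ open set of these maps.
\end{defn}

This is equivalent to the condition $\inf_xI_f(x)>0$ of \cite{JS}; see Proposition 3.1 there. Let $\mathcal F_0$ be the set of $C^{1+}$ maps in $\mathcal E$ with constant Jacobian, and let $\mathcal F_1$ consist of the maps in $\mathcal F_0$ whose linear part has no eigenvalue $\pm1$. Andersson, Carrasco and Saghin \cite{ACS} constructed such maps without a dominated splitting. Adapting the work of Burguet on SRB measures, Janeiro and Saghin obtained the following result.

\begin{thm}[{\cite[Theorem A]{JS}}]\label{thm:JS}
Each $C^\infty$ map $f$ in some $C^2$ neighborhood of $\mathcal F_1$ has exactly one equidistributed inverse SRB measure $\mu_f$. One has $p_x(B^-(\mu_f))=1$ for Lebesgue almost every $x$, and $f$ is strongly positive recurrent (SPR) for the stable geometric potential. The exponents and the entropy of $\mu_f$ are continuous for the $C^1$ topology, and so is $\mu_f$ on $C^2$ bounded sets.
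\end{thm}

In class $C^r$, the existence theorem of \cite{JS} requires the average expansion to exceed a threshold proportional to $1/r$. Hyperbolic repellers were treated earlier by Mihailescu \cite{Mi}.

Expansion on average has also been studied for invertible systems. Carrasco, Obata, Saghin and Yang \cite{COSY} prove existence, finiteness and exponential mixing (up to a period) of SRB measures for $C^2$ partially hyperbolic diffeomorphisms with two-dimensional center, under bunching and exponent gap assumptions. For random $C^2$ surface diffeomorphisms, stationary measures are classified by Brown and Rodriguez Hertz \cite{BRH}, and exponential mixing in the conservative case is due to DeWitt and Dolgopyat \cite{DD1}. Near the conservative regime, B\'enard and Zhang \cite{BZ} prove that the walk equidistributes from every point with infinite orbit, without a rate.

Our purpose is to describe all the equidistributed measures of all the maps in $\mathcal E$, together with the past of every point. The outcome resembles the equidistribution of preimages under rational maps \cite{Ly}.

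\subsection{Main result}

A set $K$ is \emph{backward invariant} under $f$ if $f^{-1}(K)\subset K$. We call $f$ \emph{indecomposable} if no iterate of $f$ has two disjoint nonempty compact backward invariant sets. Let
\[
\mathcal U=\{f\in\mathcal E: f\text{ is indecomposable}\}.
\]

\begin{thmx}\label{A}
The set $\mathcal U$ is open in $\End^1(\TT^2)$. It contains every map of $\mathcal E$ with constant Jacobian, and in particular it contains $\mathcal F_0$. For every $f\in\mathcal U$ the following hold.
\begin{enumerate}
\item There is exactly one equidistributed invariant measure $\mu_f$. It is hyperbolic, and it is an inverse SRB measure if $f$ is $C^{1+}$.
\item For each $\beta\in(0,1)$ there are $C>0$ and $\theta<1$ such that for every $x\in\TT^2$, $n\ge0$ and $\varphi\in C^\beta(\TT^2)$,
\[
\Big|\frac1{d^n}\sum_{y\in f^{-n}(x)}\varphi(y)-\int\varphi\,d\mu_f\Big|\le C\theta^n\|\varphi\|_{C^\beta}.
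\]
Moreover, $p_x(B^-(\mu_f))=1$ for every $x\in\TT^2$.
\item With the same constants, for every $\psi\in L^1(\mu_f)$,
\[
\Big|\int\varphi\cdot\psi\circ f^n\,d\mu_f-\int\varphi\,d\mu_f\int\psi\,d\mu_f\Big|\le C\theta^n\|\varphi\|_{C^\beta}\|\psi\|_{L^1(\mu_f)}.
\]
\item For the $C^1$ topology, $g\mapsto\chi^\pm(\mu_g)$ is continuous on $\mathcal U$, and $g\mapsto h_{\mu_g}(g)$ is continuous on $\mathcal U\cap\End^{1+}(\TT^2)$.
\item There are $C,\gamma>0$ such that for every $g$ in a $C^1$ neighborhood of $f$ and every $1$-Lipschitz function $\varphi$,
\[
\Big|\int\varphi\,d\mu_g-\int\varphi\,d\mu_f\Big|\le C\dist_{C^0}(f,g)^\gamma .
\]
\end{enumerate}
\end{thmx}

\begin{rmk}
In comparison with Theorem \ref{thm:JS}, the regularity drops from $C^\infty$ to $C^{1+}$, the neighborhood is $C^1$ open, and the eigenvalue condition disappears. Uniqueness holds among all equidistributed measures, and there are no exceptional starting points. The set $\mathcal U$ is the largest subset of $\mathcal E$ on which (2) can hold, because (2) implies indecomposability.
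\end{rmk}

\begin{rmk}
By \cite[Theorem D]{JS}, a map in $\mathcal E$ with $|\det Df|>1$ is SPR for the stable geometric potential provided that it has an equidistributed inverse SRB measure. Theorem \ref{D} below shows that this proviso always holds in class $C^{1+}$. We make no use of the SPR property.
\end{rmk}

\subsection{Quasi-compactness, finiteness and the inverse SRB property}

The results behind Theorem \ref{A} hold on all of $\mathcal E$, and they allow the preimages to have unequal probabilities. A \emph{weight} for $f$ is a H\"older function $w:\TT^2\to(0,1)$ with $\sum_{y\in f^{-1}(x)}w(y)=1$ for all $x$. Its transfer operator is
\[
P\varphi(x)=\sum_{y\in f^{-1}(x)}w(y)\varphi(y).
\]
A probability $\mu$ is \emph{stationary} if $\mu(P\varphi)=\mu(\varphi)$ for all continuous $\varphi$. Given a weight, $p_x$ will denote the law of the backward orbit in which a preimage $y$ is chosen with probability $w(y)$. The pair $(f,w)$ is \emph{inverse expanding on average} if $f\in\End^1(\TT^2)$ and \eqref{eq:EA} holds for this law. For $w\equiv1/d$ we recover the previous definitions, and the stationary measures are the equidistributed ones.

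For $0<s<1$ and $sq>2$, let $W^{s,q}$ be the space of continuous functions on $\TT^2$ with
\begin{equation}\label{eq:seminorm}
[\varphi]^q:=\iint\frac{|\varphi(x)-\varphi(y)|^q}{\dist(x,y)^{2+sq}}\,dx\,dy<\infty .
\end{equation}

\begin{thmx}[Lasota--Yorke inequality]\label{B}
Let $(f,w)$ be inverse expanding on average and let $\beta\in(0,1)$. There are $s\in(0,\beta)$, $q>2/s$, $C>0$ and $\theta<1$ such that
\[
[P^n\varphi]\le C\theta^n[\varphi]+C\|\varphi\|_\infty\qquad\text{for all }n\ge0,\ \varphi\in W^{s,q}.
\]
For $w\equiv1/d$, the same $s,q,C,\theta$ work in a $C^1$ neighborhood of $f$.
\end{thmx}

\begin{thmx}[Finiteness and equidistribution]\label{C}
Let $(f,w)$ be inverse expanding on average.
\begin{enumerate}
\item The stationary measures are the convex combinations of finitely many ergodic ones $\mu_1,\dots,\mu_k$. These are hyperbolic and have disjoint supports.
\item The functions $h_i(x)=p_x(B^-(\mu_i))$ are H\"older continuous, $\sum_ih_i\equiv1$, and $h_i=1$ on $\supp\mu_i$. For continuous $\varphi$, the averages $\frac1n\sum_{j<n}P^j\varphi$ converge uniformly to $\sum_i\mu_i(\varphi)h_i$.
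\item There is $m\ge1$ such that $P^{mn}$ converges exponentially fast, in operator norm, on each space given by Theorem \ref{B}.
\item If $f$ is indecomposable, or if some stationary measure has full support, then $k=1$ and one can take $m=1$.
\end{enumerate}
\end{thmx}

\begin{thmx}[Inverse SRB property]\label{D}
If $(f,w)$ is inverse expanding on average and $f$ is $C^{1+}$, then each of $\mu_1,\dots,\mu_k$ is an inverse SRB measure.
\end{thmx}

If $f$ is $C^{1+}$ and preserves the area, then $w=|\det Df|^{-1}$ is a weight for which the area is stationary. Condition \eqref{eq:EA} for this weight is the one introduced in \cite{ACS}. Theorem \ref{C}(4) and the duality \eqref{eq:dual} give the following consequence, with no assumption on the linear part.

\begin{corol}
Let $f\in\End^{1+}(\TT^2)$ preserve the area, and suppose that $(f,|\det Df|^{-1})$ is inverse expanding on average. Then the area is exponentially mixing for H\"older observables.
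\end{corol}

Uniqueness does not extend to the whole of $\mathcal E$, even for a fixed degree.

\begin{prop}\label{prop:ex}
For every $k\geq 1$ there is a nonempty $C^1$ open subset of $\mathcal E$, made of maps of degree $169$, in which each map has at least $k$ ergodic equidistributed measures. For the $C^{1+}$ maps in this set they are inverse SRB measures.
\end{prop}

We do not decide whether transitivity of $f\in\mathcal E$ implies uniqueness, nor whether a form of Theorem \ref{D} holds in class $C^1$.

\subsection{Ideas of the proofs}

The central statement is Theorem \ref{B}. When $sq=2$ the seminorm \eqref{eq:seminorm} is invariant under similarities. The inverse branches of $f^N$ over a small disk have disjoint images, so for a conformal map the operator $P^N$ would gain a factor $d^{-N}$ in $[\varphi]^q$. A gain of this type is familiar in complex dynamics \cite{DS}. In our case a single branch may cost the factor $\|A_N\|\|A_N^{-1}\|$. We show that, for large $q$, the average over the branches costs only an arbitrarily small exponential factor. This leaves room to take $sq$ slightly larger than $2$, where the functions are continuous.

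The averaging works because different branches produce oscillations in different directions, and the law of these directions is uniformly perfect. Repeated convolution flattens such measures, as shown by Rossi and Shmerkin \cite{RS}; Khalil \cite{Kh} used flattening to prove exponential mixing of geodesic flows. We convert flattening into an $L^q$ inequality for thin frequency sectors, using the reduction to a narrow band of frequencies and the iteration of Pramanik and Seeger \cite{PS} (see also \cite{BD}). This inequality is close in spirit to the recent Marstrand theorem for uniformly perfect measures of directions \cite{OS,CSWZ}, but its proof does not rely on those papers. Quasi-compactness on $L^2$ Sobolev spaces was used for random diffeomorphisms in \cite{DD2,DDZ}; see also \cite{BO} for dissipative systems.

Theorem \ref{C} follows by the classical theory of quasi-compact Markov operators. For Theorem \ref{D} we pull back curves at hyperbolic times, in the manner of \cite{ABV,CDP}, and use Theorem \ref{C} to see that every ergodic stationary measure receives some of them. Proposition \ref{prop:ex} uses the shears of \cite{ACS} at high frequency.

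\subsection{Organization of the paper}

Section \ref{s:pre} collects basic facts. Section \ref{s:ea} studies the backward derivative cocycle, and Section \ref{s:tools} contains the harmonic analysis. Theorems \ref{B}, \ref{C} and \ref{D} are proved in Sections \ref{s:B}, \ref{s:C} and \ref{s:D}. Section \ref{s:A} deduces Theorem \ref{A}, and Section \ref{s:ex} constructs the examples.

\section{Stationary measures and inverse SRB measures}\label{s:pre}

\subsection{Stationary measures}

Put $\bar w=\max w<1$ and $w_n=\prod_{j<n}w\circ f^j$. Then $P^n$ is the transfer operator of $(f^n,w_n)$, and $P^n\varphi(x)=\EE_x\varphi(x_n)$. We have
\begin{equation}\label{eq:dual}
P^n(\varphi\cdot\psi\circ f^n)=\psi\,P^n\varphi .
\end{equation}
Thus $\mu$ is stationary exactly when it is invariant and its conditional measures on the fibers of $f$ are given by $w$.

\begin{lema}\label{l:basic}
The support of a stationary measure is backward invariant, and every nonempty compact backward invariant set carries a stationary measure. The extreme stationary measures are the ergodic ones. Every stationary $\mu$ satisfies $h_\mu(f)\ge-\log\bar w>0$.
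\end{lema}

\begin{proof}
Suppose that $f(y)\in\supp\mu$, and let $\varphi\ge0$ be continuous with $\varphi(y)>0$. Then $\mu(\varphi)=\mu(P\varphi)>0$, so $y\in\supp\mu$. Existence follows from the Krylov--Bogolyubov argument. If $B=f^{-1}B$, then $\mu|_B$ is fixed by $P^*$ by \eqref{eq:dual}, so extreme stationary measures are ergodic. The converse holds because ergodic measures are extreme among all invariant ones.

Finally, take a finite partition into sets on which $f$ is injective. The map $f^n$ is injective on each atom $B$ of its $n$-th refinement, so $\mu(B)=\mu(P^n\one_B)\le\bar w^n$.
\end{proof}

\subsection{Stable manifolds}\label{ss:stable}

The \emph{stable sets}
\[
W^s(x)=\Big\{y:\limsup_n\frac1n\log\dist(f^nx,f^ny)<0\Big\}
\]
partition $\TT^2$. Let $f$ be $C^{1+}$ and $\mu$ hyperbolic. By the stable manifold theorem, $W^s(x)$ is a countable union of $C^1$ curves for $\mu$-almost every $x$; see \cite{QXZ,LW}. A measurable partition is \emph{subordinate} to the stable manifolds if, for almost every $x$, the atom of $x$ lies in $W^s(x)$ and contains an arc around $x$. The inverse SRB property means that the conditional measures for all such partitions are absolutely continuous with respect to length, that is, to the Hausdorff measure $\mathcal H^1$.

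We use two facts about entropy. Ruelle's inequality \cite{Ru} bounds the entropy of an ergodic measure of a $C^1$ map by the sum of its positive exponents. By \cite[Theorem 1.1]{LW}, the entropy of an inverse SRB measure of a $C^{1+}$ local diffeomorphism is its folding entropy minus the integrated sum of its negative exponents. For an equidistributed inverse SRB measure this reads
\begin{equation}\label{eq:entropy}
h_\mu(f)=\log d-\chi^-(\mu).
\end{equation}

\subsection{Sobolev spaces}

For $sq>2$, the space $W^{s,q}$ with the norm $[\varphi]+\|\varphi\|_\infty$ is a Banach algebra. It contains $C^\beta$ for $\beta>s$, and
\begin{equation}\label{eq:morrey}
|\varphi(x)-\varphi(y)|\le C[\varphi]\dist(x,y)^{s-2/q};
\end{equation}
see \cite[Section 8]{DPV}. In particular it embeds compactly in $C^0(\TT^2)$.

We write $[\varphi]_D$ when the integral \eqref{eq:seminorm} is restricted to $D\times D$, and we use the same notation on $\rr^2$. The \emph{spectrum} of a function on $\rr^2$ is the support of its Fourier transform. Let $(\Delta_j)_{j\in\zz}$ be the homogeneous Littlewood--Paley projections. Their multipliers are dilates of each other, supported in $2^{j-1}\le|\zeta|\le2^{j+1}$. For $u\in L^q(\rr^2)$ we have $u=\sum_j\Delta_ju$ and
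\begin{equation}\label{eq:LP}
[u]^q\asymp\sum_{j\in\zz}2^{jsq}\|\Delta_ju\|_q^q,
\end{equation}
with constants depending on $s$ and $q$ \cite[Theorem 2.36]{BCD}.

\section{Inverse expanding on average endomorphisms}\label{s:ea}

In this section $(f,w)$ is inverse expanding on average. Fix $\Lambda\ge2$ larger than all the norms $\|Df_x\|$ and $\|(Df_x)^{-1}\|$. For a unit vector $v$, write
\[
L_n=\|A_nv\|,\qquad \rho_n=|\det A_n|/L_n^2 .
\]

\subsection{Hyperbolicity}

The map $F(x,[v])=(fx,[Df_xv])$ is a $d$-fold covering of $\TT^2\times\rr\mathrm P^1$. The sequence $z_n=(x_n,[A_nv])$ is its backward chain for the weight $w$. Define, for $\|v\|=1$,
\[
\psi_1(x,[v])=-\log\|Df_xv\|,\qquad\psi_2(x,[v])=2\psi_1(x,[v])+\log|\det Df_x|.
\]
Then $\sum_{j=1}^n\psi_1(z_j)=\log L_n$ and $\sum_{j=1}^n\psi_2(z_j)=-\log\rho_n$.

\begin{lema}\label{l:hyp}
Let $\omega$ be an extreme stationary measure of $F$, and let $\mu$ be its projection to $\TT^2$. Then $\chi^-(\mu)<0<\chi^+(\mu)$, and
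\[
\omega(\psi_1)=-\chi^-(\mu),\qquad\omega(\psi_2)=\chi^+(\mu)-\chi^-(\mu).
\]
Every ergodic stationary measure of $f$ is such a projection.
\end{lema}

\begin{proof}
As in Lemma \ref{l:basic}, $\omega$ is $F$-invariant and ergodic. Hence $\mu$ is stationary and ergodic. It has positive entropy, so $\chi^+(\mu)>0$ by Ruelle's inequality. Integrating \eqref{eq:EA} gives $\omega(\psi_1)>0$. By the theorems of Birkhoff and Oseledets, $-\omega(\psi_1)$ is an exponent of $\mu$. Being negative, it is $\chi^-(\mu)$. The second formula follows from $\int\log|\det Df|\,d\mu=\chi^++\chi^-$.

The stationary lifts of an ergodic stationary $\mu$ form a nonempty compact face of the set of stationary measures of $F$. An extreme point of this face gives the last assertion.
\end{proof}

\begin{lema}\label{l:mom}
There are $\tau\in(0,1]$ and $\lambda,C_0>0$ such that for all $x$, $v$ and $n$,
\[
\EE_xL_n^{-\tau}\le C_0e^{-2\lambda n},\qquad\EE_x\rho_n^{\tau}\le C_0e^{-2\lambda n}.
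\]
For $w\equiv1/d$, the same constants work in a $C^1$ neighborhood of $f$.
\end{lema}

\begin{proof}
Fix $i\in\{1,2\}$ and let $S_N=\sum_{j=1}^N\psi_i(z_j)$. The minimum of $\omega(\psi_i)$ over stationary measures is attained at an extreme point, so it is positive. Hence, for some $N$, we have $\EE S_N>1$ from every starting point. Otherwise the Krylov--Bogolyubov argument would produce a stationary $\omega$ with $\omega(\psi_i)\le0$. For $w\equiv1/d$ this strict inequality persists under $C^1$ perturbations.

The variable $S_N$ is bounded in terms of $N$ and $\Lambda$, and $e^{-u}\le1-u+u^2$ for $|u|\le1$. Therefore $\EE e^{-\tau S_N}\le1-\tau/2$ for all small $\tau$. Now iterate with the Markov property.
\end{proof}

A constant will be called \emph{structural} if it depends only on $\Lambda,\tau,\lambda,C_0$.

\subsection{The law of the unstable direction}

Bounds of the following type appear in \cite{DD1,LOP,JS}. We give a proof, since we assume nothing about $\det Df$.

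\begin{lema}\label{l:dir}
For every $x$, the set $E=\{u\in\rr^2:\|A_nu\|/\|A_n\|\to0\}$ is $p_x$-almost surely a line. There is a structural $C$ such that for every unit vector $v$ and every $r>0$,
\begin{equation}\label{eq:angle}
\EE_x\sup_n\big(\|A_n\|/L_n\big)^\tau\le C,\qquad p_x\big(\sin\angle(E,v)\le r\big)\le Cr^\tau .
\end{equation}
\end{lema}

\begin{proof}
Write $A_nv^\perp=b_nA_nv+o_n$ with $o_n\perp A_nv$. Then $b_0=0$ and $\|o_n\|=\rho_nL_n$. Applying $A_{n+1}A_n^{-1}$ to this identity gives $|b_{n+1}-b_n|\le\Lambda^2\rho_n$. The sum $\Theta=\sum_{n\ge0}\rho_n\ge1$ satisfies $\EE_x\Theta^\tau\le C$ by Lemma \ref{l:mom}.

Hence, almost surely, $b_n$ converges to some $b$ with $|b|\le\Lambda^2\Theta$, and $L_n\le\|A_n\|\le(2+\Lambda^2)\Theta L_n$. Also $\|A_n(a_1v+a_2v^\perp)\|/L_n\to|a_1+a_2b|$. So $E$ is spanned by $v^\perp-bv$, and $\sin\angle(E,v)=(1+b^2)^{-1/2}$. Markov's inequality concludes the proof.
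\end{proof}

The line associated with the shifted orbit $(x_{n+j})_{j\geq0}$ is $A_nE$. Thus, conditionally on the orbit up to a finite stopping time $T$, the line $A_TE$ also satisfies the second bound in \eqref{eq:angle}.

\begin{defn}
Let $0<t<1$. A probability $\sigma$ on $\rr$ is \emph{$t$-perfect} if
\[
\sigma(B(a,tr))\le\tfrac12\,\sigma(B(a,r))\qquad\text{for all }a\in\rr,\ 0<r\le1,
\]
where $B(a,r)=[a-r,a+r]$.
\end{defn}

This is a form of the uniform perfectness of \cite{RS}. Almost surely $E$ is not horizontal, so we may write $E=\rr(-c,1)$.

\begin{prop}\label{p:perfect}
There is a structural $t$ such that the law of $c$ under $p_x$ is $t$-perfect for every $x$. The same holds with the two coordinates exchanged.
\end{prop}

\begin{proof}
Fix $a\in\rr$ and $0<r\le1$. Let $K>1$ be large and $t<1/K$. Put $e=(-a,1)$, $e_1=(1,0)$ and $R_n=\|A_ne\|/\|A_ne_1\|$. The line $E$ is spanned by $e-(c-a)e_1$, so $R_n\to|c-a|$.

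Let $T$ be the first time at which $R_n<r/K$. It is finite when $|c-a|\le tr$. Since $R_0\ge1$, on $\{T<\infty\}$ we have $\Lambda^{-2}r/K\le R_T<r/K$. The line $A_TE$ is spanned by $A_Te-(c-a)A_Te_1$. Therefore
\begin{align*}
|c-a|\le tr&\ \Longrightarrow\ \sin\angle(A_TE,A_Te)\le|c-a|/R_T\le\Lambda^2Kt,\\
|c-a|>r&\ \Longrightarrow\ \sin\angle(A_TE,A_Te_1)\le R_T/|c-a|\le1/K .
\end{align*}
Conditioning at time $T$ and using \eqref{eq:angle}, we obtain
\begin{align*}
p_x(|c-a|\le tr)&\le C(\Lambda^2Kt)^\tau\,p_x(T<\infty),\\
p_x(|c-a|\le r)&\ge(1-CK^{-\tau})\,p_x(T<\infty).
\end{align*}
Choose first $K$ large and then $t$ small.
\end{proof}

\section{Other tools: flattening, a sector inequality}\label{s:tools}

\subsection{Flattening}

Let $\sigma$ be $t$-perfect, $b\in\rr$ and $0<\ell\le1$. Denote by $\sigma_{b,\ell}$ the law of $(c-b)/\ell$ when $c$ has law proportional to $e^{-|c-b|/\ell}d\sigma(c)$. The exponential factor varies by at most $e^2$ on an interval of radius $\ell$, and $e^22^{-4}<1/2$. Hence
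\begin{equation}\label{eq:tilt}
\sigma_{b,\ell}\ \text{ is $t^4$-perfect.}
\end{equation}
Below, $U,U_1,U_2,\dots$ denote random variables with density $\frac12e^{-|u|}$, independent of each other and of everything else. They have mean $0$ and variance $2$.

We recall the Kolmogorov--Rogozin inequality \cite{Ro}. If $X_1,\dots,X_k$ are independent and each gives probability at most $1/2$ to every interval of length $h$, then their sum gives probability at most $Ck^{-1/2}$ to every such interval, with $C$ absolute. It yields a short proof of the following version of the flattening in \cite{RS}.

\begin{lema}\label{l:flat}
Let $t,\eps\in(0,1)$, and let $k$ be large enough in terms of $t$ and $\eps$. If $S=X_1+\dots+X_k$ is a sum of independent variables with a common $t$-perfect law $\sigma$, then
\[
Q(r):=\sup_a\PP(|S-a|\le r)\le r^{1-\eps}\qquad\text{for all }r>0.
\]
\end{lema}

\begin{proof}
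Let $r\le1$, $Y_i=X_i+rU_i$ and $R=r\sum_{i\le k}U_i$. Conditionally on $Y=(Y_i)_i$, the variables $(X_i-Y_i)/r$ are independent with laws $\sigma_{Y_i,r}$. By \eqref{eq:tilt}, each of these laws gives mass at most $1/2$ to intervals of radius $t^4$. Thus
\[
\PP(|S-a|\le r\mid Y)\le C_tk^{-1/2}.
\]
The variable $R$ is independent of $S$, and $|R|\le2\sqrt k\,r$ with probability at least $1/2$. Since $S+R$ is a function of $Y$,
\[
\tfrac12\PP(|S-a|\le r)\le\PP\big(|S-a|\le r,\ |S+R-a|\le3\sqrt k\,r\big)\le C_tk^{-1/2}\cdot3Q(\sqrt k\,r).
\]
If $k^{\eps/2}\ge6C_t$, this shows that $Q(r)/r^{1-\eps}$ does not decrease when $r\le1$ is replaced by $\sqrt k\,r$. For $r>1$ this ratio is at most $1$.
\end{proof}

\subsection{Functions with spectrum in a random sector}

Jensen's inequality gives the next estimate without the factor $\delta^{1-\eps}$. The point is that the exponent of $\delta$ can be brought arbitrarily close to $1$, however small the dimension of $\sigma$ is.

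\begin{prop}\label{p:sector}
Let $t,\eps\in(0,1)$. For every sufficiently large even integer $q$ there is $C=C(t,\eps,q)$ with the following property. Let $c$ be a random variable with a $t$-perfect law $\sigma$, and let $0<\delta\le1$. Let $v$ be a random element of $L^q(\rr^2)$, taking finitely many values, whose spectrum lies almost surely in
\[
\{(\xi,\eta):\tfrac15\le\xi\le2,\ |\eta/\xi-c|\le\delta\}.
\]
Then
\[
\|\EE v\|_q^q\le C\delta^{1-\eps}\,\EE\|v\|_q^q .
\]
\end{prop}

\begin{proof}
Let $q=2k$, where Lemma \ref{l:flat} holds for $k$ with the parameters $t^4$ and $\eps/2$. Let $M\ge2$ be an integer, to be chosen in terms of $q$ and $\eps$. We split $v$ by a smooth partition of unity in $\xi$. At the cost of one constant depending on $M$ and $q$, we may then assume that
\begin{equation}\label{eq:band}
\xi_0\le\xi\le(1+1/M)\xi_0
\end{equation}
on the spectrum of $v$, for some fixed $\xi_0>0$.

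For an $M$-adic interval $I=[b,b+\ell)$ put
\[
V_I=\EE[v\one_{c\in I}],\qquad\kappa(I)=\EE e^{-|c-b|/\ell},
\]
and let
\[
Z_n=\sum_{|I|=M^{-n}}\kappa(I)\,\big\|V_I/\kappa(I)\big\|_q^q .
\]
Since $\sigma(I)\le e\kappa(I)$ and $\sum_{|I|=1}\kappa(I)\le3$, H\"older's inequality gives
\begin{equation}\label{eq:ends}
\|\EE v\|_q^q\le3^qZ_0,\qquad Z_n\le e^q\,\EE\|v\|_q^q .
\end{equation}
We claim that there is $C_q$, independent of $M$, such that
\begin{equation}\label{eq:step}
Z_n\le C_qM^{-1+\eps/2}Z_{n+1}\qquad\text{whenever }M^{-n-1}\ge\delta .
\end{equation}
Assume the claim and choose $M$ with $C_q\le M^{\eps/2}$. If $n$ is the largest integer with $M^{-n}\ge\delta$, then $Z_0\le M^{-n(1-\eps)}Z_n\le(M\delta)^{1-\eps}Z_n$. Together with \eqref{eq:ends}, this proves the proposition.

To prove the claim, fix $I=[b,b+\ell)$ with $\ell=M^{-n}$. Let $I_0,\dots,I_{M-1}$ be its children, from left to right, and set
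\[
\pi_j=\kappa(I_j)/\kappa(I),\qquad u_j=V_{I_j}/\kappa(I_j).
\]
Then $V_I/\kappa(I)=\sum_j\pi_ju_j$.

\smallskip\noindent\emph{The coefficients.}
Let $X$ have law $\sigma_{b,\ell}$. For $0\le j<M$ we have $|X|\le1+|MX-j|/2$, so
\[
\pi_j=\EE e^{|X|-|MX-j|}\le e\,\EE e^{-|MX-j|/2}\le18\,\PP\big(\lfloor MX+2U\rfloor=j\big).
\]
In particular $\sum_j\pi_j\le18$. Let $X_1,\dots,X_k$ be independent copies of $X$. By \eqref{eq:tilt} and Lemma \ref{l:flat}, for every integer $a$,
\begin{equation}\label{eq:conv}
\begin{split}
\sum_{j_1+\dots+j_k=a}\pi_{j_1}\cdots\pi_{j_k}&\le18^k\,\PP\Big(\Big|\sum_{i\le k}(MX_i+2U_i)-a\Big|\le k\Big)\\
&\le18^k(k/M)^{1-\eps/2}.
\end{split}
\end{equation}

\smallskip\noindent\emph{The spectra.}
On the spectrum of $u_j$ we have $|\eta/\xi-b-j\ell/M|\le2\ell/M$, because $\delta\le\ell/M$. By \eqref{eq:band}, the linear form
\[
\mathcal L(\xi,\eta)=\frac{M(\eta-b\xi)}{\ell\xi_0}=\frac\xi{\xi_0}\cdot\frac M\ell\Big(\frac\eta\xi-b\Big)
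\]
satisfies $|\mathcal L-j|\le2+(M+1)/M\le4$ there. The product $u_{j_1}\cdots u_{j_k}\overline{u_{j_{k+1}}}\cdots\overline{u_{j_q}}$ is integrable, and its spectrum lies in the sum of the compact spectra of its factors. Its integral therefore vanishes unless
\begin{equation}\label{eq:res}
|j_1+\dots+j_k-j_{k+1}-\dots-j_q|\le4q .
\end{equation}
In all cases the modulus of this integral is at most $\frac1q\sum_i\|u_{j_i}\|_q^q$.

Now expand the $q$-th power. By the symmetries of \eqref{eq:res},
\[
\Big\|\sum_j\pi_ju_j\Big\|_q^q\le\sum_{\eqref{eq:res}}\pi_{j_1}\cdots\pi_{j_q}\|u_{j_1}\|_q^q\le C_qM^{-1+\eps/2}\sum_j\pi_j\|u_j\|_q^q .
\]
For the last step, fix $j_1,\dots,j_k$ and apply \eqref{eq:conv} to the $8q+1$ possible values of $j_{k+1}+\dots+j_q$; then sum freely over $j_2,\dots,j_k$. Multiplying by $\kappa(I)$ and summing over $I$ gives \eqref{eq:step}.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{s:B}

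Fix $\eps\in(0,1)$ such that
\begin{equation}\label{eq:eps}
\Lambda^{4\eps}\bar w<1 .
\end{equation}
Take $t$ from Proposition \ref{p:perfect}, and then an even $q$ as in Proposition \ref{p:sector}. We choose $q$ so large that $s=(2+\eps)/q$ is smaller than $\beta$ and smaller than a H\"older exponent of $w$. In this section $C$ denotes constants which depend only on $\eps$, $q$ and the structural constants. In particular they do not depend on $N$.

\subsection{The linearized operator}

\begin{lema}\label{l:linear}
Let $x\in\TT^2$ and $N\ge1$, and let $u_y\in L^q(\rr^2)$ be given for each $y\in f^{-N}(x)$. Then
\[
\big[\EE_x(u_{x_N}\circ A_N)\big]^q\le CN^q\Lambda^{4\eps N}\,\EE_x[u_{x_N}]^q .
\]
\end{lema}

\begin{proof}
Put $a=|\det A_N|^{1/2}$, $A=A_N/a$ and $u(z)=u_{x_N}(az)$. Then $u\circ A=u_{x_N}\circ A_N$, and
\[
|\det A|=1,\qquad\|A\|=\|A^{-1}\|\le\Lambda^N,\qquad[u]^q=a^{\eps}[u_{x_N}]^q\le\Lambda^{\eps N}[u_{x_N}]^q.
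\]
Let $T_{j,l}=\Delta_j\EE_x((\Delta_lu)\circ A)$. The spectrum of $(\Delta_lu)\circ A$ lies in the image of the annulus $\{2^{l-1}\le|\zeta|\le2^{l+1}\}$ under $A^T$. Hence $T_{j,l}=0$ unless $2^{|j-l|}\le4\Lambda^N$. We claim that
\begin{equation}\label{eq:block}
\|T_{j,l}\|_q^q\le C\min\big\{1,4^{(l-j)(1-\eps)}\big\}\,\EE_x\|\Delta_lu\|_q^q .
\end{equation}

By scaling we may take $j=0$. Let $e'$ be a direction least expanded by $A^{-1}$, and let $G$ be the event $\{\sin\angle(AE,e')\ge1/K\}$. By \eqref{eq:angle} we can fix a structural $K$ such that $p_x(G\mid x_N)\ge1/2$. Put $\delta=880K4^l$. If $\delta>1$, then \eqref{eq:block} follows from Jensen's inequality, so assume $\delta\le1$.

On $G$, the map $A^{-1}$ expands the line $AE$ by at least $\|A\|/K$. So a unit vector $e\in E$ satisfies $\|Ae\|\le K/\|A\|$. Let $\zeta=(\xi,\eta)$ be a point of the spectrum of $(\Delta_lu)\circ A$ with $\frac12\le|\zeta|\le2$. Its existence forces $\|A\|\ge2^{-l-2}$, and then $|\langle\zeta,e\rangle|\le2^{l+1}\|Ae\|\le8K4^l$. Since $E=\rr(-c,1)$, we get
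\begin{equation}\label{eq:near}
|\eta-c\xi|\le8K4^l(1+|c|)\qquad\text{on }G.
\end{equation}

Split the multiplier of $\Delta_0$ into four smooth pieces, supported in the cones $\pm\xi\ge|\eta|/2$ and $\pm\eta\ge|\xi|/2$. Let $\Delta'$ be the piece with $\xi\ge|\eta|/2$. On its support $\frac15\le\xi\le2$ and $|\eta|\le2$. As $8K4^l\le1/10$, inequality \eqref{eq:near} gives first $|c|\le21$ and then $|\eta/\xi-c|\le\delta$. Proposition \ref{p:sector} therefore applies to
\[
v=\frac{\one_G}{p_x(G\mid x_N)}\,\Delta'\big((\Delta_lu)\circ A\big).
\]
We have $\EE_xv=\Delta'\EE_x((\Delta_lu)\circ A)$ and $\|v\|_q\le C\|\Delta_lu\|_q$. So this piece satisfies \eqref{eq:block}. The other three pieces are reduced to it by complex conjugation and by exchanging the coordinates. The claim is proved.

Since $sq=2+\eps$, the claim gives, for the nonzero blocks,
\[
2^{jsq}\|T_{j,l}\|_q^q\le C2^{3\eps|j-l|}\,2^{lsq}\EE_x\|\Delta_lu\|_q^q\le C\Lambda^{3\eps N}2^{lsq}\EE_x\|\Delta_lu\|_q^q .
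\]
Each row and each column of $(T_{j,l})$ has at most $CN$ nonzero entries. By \eqref{eq:LP} and H\"older's inequality,
\[
[\EE_x(u\circ A)]^q\le CN^{q-1}\sum_{j,l}2^{jsq}\|T_{j,l}\|_q^q\le CN^q\Lambda^{3\eps N}\EE_x[u]^q .\qedhere
\]
\end{proof}

\subsection{Localization}

Fix $N$, and then a small $r>0$. We write $C'$ for constants which may also depend on $N$, $r$ and $w$. Let $\mathcal X$ be a maximal $r$-separated subset of $\TT^2$. The disks $D_x=B(x,4r)$, $x\in\mathcal X$, cover each point at most $81$ times. Two points at distance at most $r$ lie in a common disk $B(x,2r)$. Hence
\begin{equation}\label{eq:cover}
[P^N\varphi]^q\le\sum_{x\in\mathcal X}[P^N\varphi]^q_{B(x,2r)}+C'\|\varphi\|_\infty^q .
\end{equation}

Fix $x\in\mathcal X$ and identify $D_x$ with a disk of $\rr^2$ centered at the origin. Let $0\le\chi\le1$ be a smooth function equal to $1$ on $B(x,2r)$ and supported in $B(x,3r)$. For $y\in f^{-N}(x)$, let $g_y:D_x\to\TT^2$ be the inverse branch of $f^N$ sending $x$ to $y$, and let $A_y=(Df^N_y)^{-1}$. On the ellipse $A_yD_x$ define
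\[
H_y=g_y\circ A_y^{-1},\qquad b_y=(\chi\circ A_y^{-1})\,\frac{w_N\circ H_y}{w_N(y)},\qquad u_y=b_y\cdot\varphi\circ H_y,
\]
and extend $b_y$ and $u_y$ by zero. Then
\begin{equation}\label{eq:local}
\chi P^N\varphi=\sum_yw_N(y)\,u_y\circ A_y=\EE_x(u_{x_N}\circ A_N).
\end{equation}

If $r$ is small, uniform continuity gives $\|DH_y-\mathrm{Id}\|\le1/2$ and $0\le b_y\le2$ for all $x$ and $y$, and the sets $g_y(D_x)$ have diameter less than $1/2$. So $H_y$ is $2$-bi-Lipschitz. Also $[b_y]\le C'$, because $b_y$ has compact support and is H\"older with an exponent larger than $s$. For $z,z'\in\rr^2$ we have
\[
|u_y(z)-u_y(z')|\le2|\varphi(H_yz)-\varphi(H_yz')|+\|\varphi\|_\infty|b_y(z)-b_y(z')|,
\]
where the first term is omitted unless both points lie in $A_yD_x$. A change of variables yields
\[
[u_y]^q\le C[\varphi]^q_{g_y(D_x)}+C'\|\varphi\|_\infty^q .
\]

A point $z$ belongs to exactly one set $g_y(D_x)$ for each $x\in\mathcal X$ with $f^N(z)\in D_x$. So these sets also cover each point at most $81$ times. Combining \eqref{eq:cover}, \eqref{eq:local}, Lemma \ref{l:linear} and the bound $w_N\le\bar w^N$, we obtain
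\[
[P^N\varphi]^q\le CN^q(\Lambda^{4\eps}\bar w)^N[\varphi]^q+C'\|\varphi\|_\infty^q .
\]
By \eqref{eq:eps} we can choose $N$ so that $[P^N\varphi]\le\frac12[\varphi]+C'\|\varphi\|_\infty$. The case $N=1$ of the displayed estimate shows that $P$ is bounded on $W^{s,q}$. Since $P$ does not increase the supremum norm, iteration gives the inequality of Theorem \ref{B}.

Suppose finally that $w\equiv1/d$. The structural constants are locally uniform by Lemma \ref{l:mom}, and hence so are $\eps$, $q$ and $N$. Choose $r$ so that $\|DH_y-\mathrm{Id}\|\le1/4$ for $f$. The bound $1/2$ then holds, with the same $r$, for all maps $C^1$ close to $f$. Since $b_y=\chi\circ A_y^{-1}$, the constants $C'$ are uniform as well. \qed

\section{Proof of Theorem \ref{C}}\label{s:C}

\subsection{The peripheral spectrum}

Let $W=W^{s,q}$ be given by Theorem \ref{B}. The theorem of Ionescu-Tulcea--Marinescu and Hennion \cite{He} states that such an inequality, together with the compactness of $W\subset C^0$, bounds the essential spectral radius of $P$ on $W$ by $\theta$. The powers of $P$ are bounded on $W$. Therefore
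\begin{equation}\label{eq:spec}
P^n=\sum_{z\in\Sigma}z^n\Pi_z+R^n\qquad(n\geq1),
\end{equation}
where $\Sigma$ is a finite subset of the unit circle, the $\Pi_z$ are projections of finite rank, and $R$ has spectral radius less than $1$.

Let $P\varphi=z\varphi$ with $z\in\Sigma$, and let $|\varphi(x)|=\|\varphi\|_\infty=1$. All the weights are positive, so $\varphi=z^n\varphi(x)$ on $f^{-n}(x)$. Thus $P^n(\varphi^j)(x)=z^{jn}\varphi(x)^j$ for all $j,n\geq1$. As $\varphi^j\in W$, formula \eqref{eq:spec} forces $z^j\in\Sigma$. Hence $\Sigma$ consists of $m$-th roots of unity for some $m$, and $P^{mn}$ converges exponentially fast on $W$.

By density, $P^{mn}\varphi$ converges uniformly for every continuous $\varphi$. So on any other space given by Theorem \ref{B} the peripheral eigenvalues are again $m$-th roots of unity. This proves (3).

\subsection{Finiteness and uniqueness}

The projection $\Pi_1$ is the limit of $\frac1n\sum_{j<n}P^j$. A stationary measure satisfies $\mu(\varphi)=\mu(\Pi_1\varphi)$ on $W$, which is dense in $C^0$. So the stationary measures span a space of finite dimension. Distinct ergodic measures are linearly independent, so there are finitely many ergodic stationary measures $\mu_1,\dots,\mu_k$. By Lemmas \ref{l:basic} and \ref{l:hyp}, they are the extreme stationary measures and they are hyperbolic.

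For each $x$, the functional $\varphi\mapsto\Pi_1\varphi(x)$ is a stationary probability. Hence
\[
\Pi_1\varphi=\sum_i\mu_i(\varphi)\tilde h_i,\qquad\tilde h_i\ge0,\qquad\sum_i\tilde h_i=1 .
\]
Choose $\varphi_i\in W$ with $\mu_j(\varphi_i)=\delta_{ij}$. Then $\tilde h_i=\Pi_1\varphi_i$. So $\tilde h_i$ belongs to $W$, it is fixed by $P$, and $\mu_j(\tilde h_i)=\delta_{ij}$. By continuity, $\tilde h_i=\delta_{ij}$ on $\supp\mu_j$. The supports are therefore disjoint, which proves (1).

We now apply (1) to $(f^m,w_m)$, which is also inverse expanding on average. The supports of its ergodic stationary measures are finitely many disjoint compact sets, backward invariant under $f^m$. If $f$ is indecomposable, there is only one of them. If $P$ has a stationary measure of full support, these sets cover $\TT^2$, and by connectedness there is again only one. In both cases $k=1$ and $P^{mn}\varphi\to\mu_1(\varphi)$. It follows that $P^n\varphi\to\mu_1(\varphi)$, so $\Sigma=\{1\}$. This proves (4).

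\subsection{The basins}

It remains to show that $\tilde h_i(x)=p_x(B^-(\mu_i))$. For continuous $\varphi$, the variables $\varphi(x_{n+1})-P\varphi(x_n)$ are bounded martingale differences, so their averages tend to zero almost surely. Using a countable dense set of functions, we see that almost surely every accumulation point of $\frac1n\sum_{j<n}\delta_{x_j}$ is stationary. It is then of the form $\sum_ia_i\mu_i$.

The bounded martingale $\tilde h_i(x_n)$ converges almost surely to some $H_i$. Testing the accumulation point against $\tilde h_i$ and $\tilde h_i^2$ gives $a_i=H_i=H_i^2$. So the empirical measures converge to one of the $\mu_i$, and $H_i$ is the indicator function of $B^-(\mu_i)$. Finally $\EE_xH_i=\tilde h_i(x)$, and (2) follows. \qed

\section{Proof of Theorem \ref{D}}\label{s:D}

Let $Df$ be $\alpha$-H\"older, and let $\nu_n$ be the law of $x_n$ when $x_0$ has law $\Leb$. By Theorem \ref{C},
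\begin{equation}\label{eq:bar}
\frac1n\sum_{j<n}\nu_j\longrightarrow\bar\mu=\sum_ia_i\mu_i,\qquad a_i=\int h_i\,d\Leb>0 .
\end{equation}
We have $\nu_n=w_n\Omega_n$, where $\Omega_n=|\det Df^n|\Leb$. Let $\Phi_n^t$ be the lift of the horizontal flow by the covering $f^n$, so that $f^n(\Phi_n^ty)=f^n(y)+te_1$. This flow preserves $\Omega_n$.

\subsection{Long preimages of horizontal segments}

The point $y=x_n$ determines $x_0,\dots,x_n$. So $L_j=\|A_je_1\|$ and $A_{j,l}=A_lA_j^{-1}$ are functions of $y$ for $j\le l\le n$. Let $G_n$ be the set of points $y$ such that
\begin{equation}\label{eq:good}
\frac{L_j}{L_n}\le Ke^{-\lambda(n-j)},\qquad\|A_{j,l}\|\le Ke^{\alpha\lambda(n-j)/2}\,\frac{L_l}{L_j}\qquad(0\le j\le l\le n).
\end{equation}
Fix $j$ and condition at time $j$. By Lemma \ref{l:mom}, the first inequality fails with probability at most $C_0K^{-\tau}e^{-\lambda(n-j)}$. By \eqref{eq:angle}, the second fails for some $l$ with probability at most $CK^{-\tau}e^{-\tau\alpha\lambda(n-j)/2}$. Summing over $j$, we can fix $K$ so that
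\begin{equation}\label{eq:mass}
\nu_n(G_n)\ge1-\tfrac12\min_ia_i\qquad\text{for all }n.
\end{equation}

Let $y\in G_n$ and $\gamma_j(t)=f^{n-j}(\Phi_n^ty)$. We claim that there is $r\in(0,1/10)$, independent of $n$ and $y$, such that
\begin{equation}\label{eq:dist}
\|\gamma_l'(t)-\gamma_l'(0)\|\le L_l/2\qquad\text{for }0\le l\le n,\ |t|\le r/L_n .
\end{equation}
This is trivial for $l=0$. With $B_j(t)=(Df_{\gamma_j(t)})^{-1}$ we have $\gamma_j'=B_j\gamma_{j-1}'$, and so
\[
\gamma_l'(t)-\gamma_l'(0)=\sum_{j=1}^lA_{j,l}\big(B_j(t)-B_j(0)\big)\gamma_{j-1}'(t).
\]
Assume \eqref{eq:dist} for the indices smaller than $l$. For $1\le j\le l$ it gives $\|\gamma_{j-1}'\|\le2\Lambda L_j$ and $\|\gamma_j'\|\le2\Lambda^2L_j$. Hence $\|B_j(t)-B_j(0)\|\le C(rL_j/L_n)^\alpha$. By \eqref{eq:good}, the norm of the sum is at most
\[
CK^{1+\alpha}r^\alpha L_l\sum_{j\le n}e^{-\alpha\lambda(n-j)/2}.
\]
This is less than $L_l/2$ if $r$ is small, which proves the claim.

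Define $\Gamma_y(u)=\gamma_n(ur/L_n)$ for $u\in[-1,1]$. By \eqref{eq:dist}, $\Gamma_y$ belongs to the compact space $\mathcal C$ of maps $\Gamma:[-1,1]\to\TT^2$ such that
\[
\tfrac r2|u-u'|\le\dist(\Gamma(u),\Gamma(u'))\le2r|u-u'|.
\]
Moreover,
\begin{equation}\label{eq:contract}
\diam f^j(\Gamma_y)\le Ke^{-\lambda j}\qquad(0\le j\le n).
\end{equation}
Along $\Gamma_y$ the function $L_n$ stays within a factor $2$ of $L_n(y)$. By \eqref{eq:contract} and the H\"older continuity of $w$, the function $w_n$ stays within a uniform factor of $w_n(y)$.

Let $\varphi\ge0$ be continuous. We substitute $t=ur/L_n(y)$ and then, for fixed $t$, $z=\Phi_n^t(y)$. The invariance of $\Omega_n$ gives
\begin{equation}\label{eq:dom}
\begin{split}
\int_{G_n}\int_{-1}^1\varphi(\Gamma_y(u))\,du\,d\nu_n(y)
&\le C\int\!\!\int_{|t|\le2r/L_n(z)}\frac{L_n(z)}r\,w_n(z)\varphi(z)\,dt\,d\Omega_n(z)\\
&=4C\,\nu_n(\varphi).
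\end{split}
\end{equation}

Let $\mathfrak m_n$ be the image of $\nu_n|_{G_n}$ under $y\mapsto\Gamma_y$. Let $\mathfrak m$ be an accumulation point of the Ces\`aro averages of these measures on $\mathcal C$. By \eqref{eq:contract}, $\mathfrak m$-almost every curve lies in a single stable set. By \eqref{eq:bar} and \eqref{eq:dom},
\begin{equation}\label{eq:dom2}
\int\Gamma_*(du)\,d\mathfrak m(\Gamma)\le4C\bar\mu .
\end{equation}
In particular almost every curve lies in $\supp\bar\mu$. Being connected, it lies in one of the sets $\supp\mu_i$. The image of $\mathfrak m$ under $\Gamma\mapsto\Gamma(0)$ is at most $\bar\mu$, and its mass satisfies the bound in \eqref{eq:mass}. Consequently
\begin{equation}\label{eq:each}
\mathfrak m\{\Gamma:\Gamma\subset\supp\mu_i\}>0\qquad\text{for every }i.
\end{equation}

\subsection{Absolute continuity}

Fix $i$ and a partition subordinate to the stable manifolds for $\mu=\mu_i$, with conditional measures $\mu_x$. For a finite measure $\nu$, the set where $\limsup_{\rho\to0}\nu(B(x,\rho))/\rho=\infty$ has zero length, and outside this set $\nu$ is absolutely continuous with respect to length \cite[Theorem 6.9]{Ma}. So it suffices to show that
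\[
Z=\Big\{x:\limsup_{\rho\to0}\mu_x(B(x,\rho))/\rho=\infty\Big\}
\]
has $\mu$-measure zero. Here $x$ ranges over a Borel set of full measure on which $\mu_x$ depends only on the atom of $x$ and the properties of \S\ref{ss:stable} hold.

The set $Z$ meets each atom in a set of zero length. A stable set which meets $Z$ has $\sigma$-finite length, so it contains only countably many atoms which contain an arc. Hence $Z$ meets every stable set in a set of zero length. The same is true of $Z'=\bigcup_{n\geq0}f^{-n}Z$, since $f$ is a local diffeomorphism sending stable sets into stable sets.

If $\mu(Z)>0$, then $\mu(Z')=1$ by ergodicity. By \eqref{eq:dom2} and \eqref{eq:each}, some curve of $\mathcal C$ lies in a single stable set and has almost all of its points in $Z'$. This is a contradiction, because the curves of $\mathcal C$ are bi-Lipschitz. \qed

\section{Proof of Theorem \ref{A}}\label{s:A}

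In this section $w\equiv1/d$, and $P_g$ denotes the transfer operator of $g$. We first observe that $g$ is indecomposable whenever $\osc(P_g^n\varphi)\to0$ for all Lipschitz $\varphi$. Indeed, take two disjoint nonempty compact sets which are backward invariant under $g^m$. If $\varphi$ equals $0$ on one of them and $1$ on the other, then so does $P_g^{mn}\varphi$ for every $n$.

If $f\in\mathcal E$ has constant Jacobian, then $|\det Df|=d$ and $\Leb$ is stationary. Theorem \ref{C}(4) and the observation above give $f\in\mathcal U$.

Now let $f\in\mathcal U$. Items (1) and (2) follow from Theorems \ref{C} and \ref{D}, since $C^\beta\subset W^{s,q}$ for $s<\beta$. By \eqref{eq:dual}, the correlation in (3) equals $\int(P_f^n\varphi-\mu_f(\varphi))\psi\,d\mu_f$. So (3) follows from (2).

\subsection{Openness and continuity of the measure}

Fix $s$ and $q$ as in Theorem \ref{B} and let $\gamma=s-2/q$. Let $g$ be $C^1$ close to $f$, and put $\delta=\dist_{C^0}(f,g)$. Since $P_g$ fixes the constants, Theorems \ref{B} and \ref{C} give $C>0$ and $\theta<1$ such that
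\begin{equation}\label{eq:two}
[P_g^n\varphi]\le C\theta^n[\varphi]+C\osc\varphi,\qquad[P_f^n\varphi]\le C\theta^n[\varphi].
\end{equation}
The sets $f^{-1}(x)$ and $g^{-1}(x)$ can be matched so that corresponding points are at distance at most $\Lambda\delta$. By \eqref{eq:morrey}, $\|(P_g-P_f)\varphi\|_\infty\le C\delta^\gamma[\varphi]$. Therefore, uniformly in $n$,
\begin{equation}\label{eq:close}
\|(P_g^n-P_f^n)\varphi\|_\infty\le\sum_{j<n}\|(P_g-P_f)P_f^j\varphi\|_\infty\le C\delta^\gamma[\varphi].
\end{equation}
From \eqref{eq:morrey}, \eqref{eq:two} and \eqref{eq:close} we deduce
\[
[P_g^{2n}\varphi]\le C\theta^n[P_g^n\varphi]+C\osc(P_g^n\varphi)\le C(\theta^n+\delta^\gamma)[\varphi].
\]
For $n$ large and $\delta$ small, the last factor is less than $1/2$. So the oscillations of the iterates $P_g^j\varphi$ tend to zero, and $g\in\mathcal U$. Thus $\mathcal U$ is open. Letting $n\to\infty$ in \eqref{eq:close} gives (5).

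\subsection{Continuity of the exponents and the entropy}

Let $g\in\mathcal U$. Every extreme stationary measure of the projective extension of $g$ projects to $\mu_g$. By Lemma \ref{l:hyp} and the Krein--Milman theorem, every stationary measure $\omega$ of this extension satisfies
\[
\chi^-(\mu_g)=\int\log\|Dg_xv\|\,d\omega(x,[v]).
\]
Let $g_n\to f$ in the $C^1$ topology, and choose such a measure $\omega_n$ for each $g_n$. Any accumulation point of $(\omega_n)$ is stationary for the extension of $f$, and the integrands converge uniformly. Hence $\chi^-(\mu_{g_n})\to\chi^-(\mu_f)$.

The sum $\chi^+(\mu_g)+\chi^-(\mu_g)=\int\log|\det Dg|\,d\mu_g$ is continuous by (5), so $\chi^+$ is continuous too. For $C^{1+}$ maps, the continuity of the entropy follows from (1) and \eqref{eq:entropy}. This proves (4). \qed

\section{Proof of Proposition \ref{prop:ex}}\label{s:ex}

Let $L(z)=13z$ on $\TT^2$, and let $V_1,\dots,V_k$ be disjoint small closed disks. The sets $L^{-1}(V_i)$ form a finite family of disjoint disks. By shrinking these disks and moving their centers, we find a $C^\infty$ diffeomorphism $H$ of $\TT^2$ with
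\[
H(L^{-1}V_i)\subset\operatorname{int}V_i\qquad\text{for all }i.
\]
For $t\ge1$ and an integer $n$ prime to $13$, consider the shears
\[
S_1(x,y)=\Big(x+\frac t{2\pi n}\sin2\pi ny,\ y\Big),\qquad S_2(x,y)=\Big(x,\ y+\frac t{2\pi n}\sin2\pi nx\Big).
\]
Put $S=S_2\circ S_1$ and $f=L\circ(H\circ S)^{-1}$. We first show that $f\in\mathcal E$ for a large $t$ which does not depend on $n$.

For no $\vartheta$ do three of the $13$ numbers $\cos(\vartheta+2\pi j/13)$ coincide. By compactness there is $\eta\in(0,1)$ such that, for every $\vartheta$, an interval of radius $\eta$ contains at most two of them. Let $v=(v_1,v_2)$ be a unit vector, let $z=(x,y)$, and write $S_1(z)=(x',y)$. Then
\[
DS_zv=(u,\ v_2+tu\cos2\pi nx'),\qquad\text{where }u=v_1+tv_2\cos2\pi ny .
\]

Let $z$ run over a fiber of $L$. Then $y$ runs over a coset of $\frac1{13}\zz/\zz$, and so does $x'$ for each fixed $y$. If $|v_2|\le1/(4t)$, then $|u|\ge1/2$ for all $y$. Otherwise $|u|\ge\eta/4$ for at least $11$ values of $y$. For each $y$, we have $|\cos2\pi nx'|\ge\eta$ for at least $11$ values of $x'$. So $\|DS_zv\|\ge t\eta^2/4-1$ for at least $121$ of the $169$ points of the fiber. At all of them $\|DS_zv\|\ge(1+t)^{-2}$.

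The inverse branches of $f$ have derivatives $\frac1{13}DH_{S(z)}DS_z$. Hence, for large $t$ and every starting point,
\[
\EE\log\|A_1v\|\ge\frac{121}{169}\log\Big(\frac{t\eta^2}4-1\Big)-\frac{96}{169}\log(1+t)-C_H,
\]
where $C_H$ depends only on $H$. We fix $t$ so that the right-hand side is positive.

As $n\to\infty$, the map $S$ tends uniformly to the identity. So for large $n$,
\[
f^{-1}(V_i)=H\circ S(L^{-1}V_i)\subset\operatorname{int}V_i\qquad\text{for all }i.
\]
These inclusions and the condition $f\in\mathcal E$ are $C^1$ open. By Lemma \ref{l:basic} and Theorem \ref{C}, every nearby map has an ergodic equidistributed measure supported in each $V_i$. By Theorem \ref{D}, these are inverse SRB measures when the map is $C^{1+}$. \qed

\end{document}
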